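\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\lammin}{\lambda_{\min}^+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\genus}{genus}

\title{A short proof of Ammann's theorem on the smallest Dirac eigenvalue in a spin-conformal class}
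\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a closed spin manifold of dimension $n\geq2$ with a conformal class $[g_0]$, and let $\lammin$ be the infimum of $\la_1^+(g)\vol(M,g)^{1/n}$ over $[g_0]$, where $\la_1^+$ is the first positive Dirac eigenvalue. Ammann proved that if $\lammin$ is smaller than its value on the round sphere, then the critical equation
$$D\phi=\lammin|\phi|^{2/(n-1)}\phi$$
has a solution which defines a minimizing generalized metric.

We give a short proof of the full theorem. After a multiple of $\|D\phi\|_{L^2}^2$ is added to the functional, the refined Kato inequality and a scalar Gagliardo--Nirenberg inequality bound the minimizers uniformly in $H^1$. This one estimate replaces the analysis of concentration. It is the same in all dimensions and allows harmonic spinors. On surfaces, the zeros of $\phi$ are counted by the maximum principle.
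\end{abstract}

\noindent{\bf Mathematics Classification:} 58J50, 53C27 (Primary), 35B33, 46E35 (Secondary)

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\geq 2$, carrying a Riemannian metric $g_0$ and a spin structure $\sigma$. Each metric $g$ in the conformal class $[g_0]$ has a Dirac operator $D_g$, and we write $\la_1^+(g)$ for its smallest positive eigenvalue.

Friedrich \cite{Fr} found the sharp lower bound for this eigenvalue in terms of a positive lower bound on the scalar curvature. Conformally invariant bounds were then obtained by Hijazi \cite{Hij} for $n\geq3$ and by B\"ar \cite{Ba92} for $n=2$. They lead to the invariant
\begin{equation}\label{eq.def}
\lammin=\lammin(M,[g_0],\sigma):=\inf_{g\in[g_0]}\la_1^+(g)\vol(M,g)^{1/n}.
\end{equation}
It is positive, as shown by Lott \cite{Lo} for invertible Dirac operators and by Ammann \cite{Am03} in general, and it never exceeds its value on the round sphere $\Sn$ \cite{Am03,AGHM}. We are concerned with the case
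\begin{equation}\label{eq.strict}
\lammin(M,[g_0],\sigma)<\lammin(\Sn)=\frac n2\,\omega_n^{1/n},\qquad \omega_n:=\vol(\Sn).
\end{equation}
Classes of manifolds satisfying \eqref{eq.strict} can be found in \cite{AHM,SX}.

Let $\overline{[g_0]}$ be the set of generalized metrics $f^2g_0$ with $0\leq f\in L^\infty$; see Section~\ref{sec.var}. The purpose of this article is to give a simpler proof of the main result of \cite{Am09}.

\begin{theorem}[Ammann]\label{theo.main}
Suppose that $(M,[g_0],\sigma)$ satisfies \eqref{eq.strict}. Put $\alpha=2/(n-1)$ for $n\geq4$, and take any $\alpha\in(0,1)$ for $n=2,3$.
\begin{enumerate}[\rm (A)]
\item The equation
\begin{equation}\label{eq.main}
D_{g_0}\phi=\lammin\,|\phi|^{2/(n-1)}\phi,\qquad \|\phi\|_{2n/(n-1)}=1
\end{equation}
has a solution $\phi$ which is $C^{2,\alpha}$ on $M$ and smooth outside $\phi^{-1}(0)$.
\item The generalized metric $g=|\phi|^{4/(n-1)}g_0\in\overline{[g_0]}$ satisfies $\la_1^+(g)\vol(M,g)^{1/n}=\lammin$.
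\item For $n=2$ the tensor $g$ is smooth, and its set of degeneration $\mathcal S_g=\phi^{-1}(0)$ is finite, with $\#\mathcal S_g<\genus(M)$. Thus $g$ does not degenerate if $M$ is a torus.
\end{enumerate}
\end{theorem}

The difficulty is that the exponent in \eqref{eq.main} is critical, so approximate solutions might concentrate. Ammann solves subcritical equations and excludes concentration by a blow-up argument. He rescales, compares the spinor bundles of $M$ and $\R^n$, passes to a limit by uniform Schauder estimates, and removes a singularity on $\Sn$. Raulot \cite{Ra} gave a second existence proof for invertible Dirac operators. It transplants the sharp spinorial Sobolev inequality of the sphere to $M$, with an arbitrarily small loss. Isobe \cite{Is} decomposed Palais--Smale sequences of critical Dirac equations into Euclidean bubbles, and proved the regularity theorem that is needed when a solution is only known to lie in the critical space. More recently, Martynyuk \cite{Ma} treated higher eigenvalues on surfaces and on locally conformally flat manifolds, and Wang and Zhang \cite{WZ2} proved an analogue for the curl operator by concentration-compactness.

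Our proof is closer to the integral estimate of Trudinger and Aubin for the Yamabe problem (see \cite{LP}). To explain it, suppose that $\phi\in H^1$ solves \eqref{eq.main}, and fix $\kappa$ strictly between the two sides of \eqref{eq.strict}. Then
\begin{equation}\label{eq.idea}
\kappa^2\int|\phi|^{\frac{2(n+1)}{n-1}}
\;\leq\;\frac{n^2}{(n-1)^2}\int\bigl|d|\phi|\bigr|^2+C
\;\leq\;(\lammin)^2\int|\phi|^{\frac{2(n+1)}{n-1}}+C'.
\end{equation}
The first step is a Gagliardo--Nirenberg inequality for the function $|\phi|$. The second is the Schr\"odinger--Lichnerowicz formula with the refined Kato inequality. As $\kappa>\lammin$, we get a bound for $D\phi$ in $L^2$. To turn this into an existence proof, we keep the critical exponent and add $\ep\|D\phi\|_2^2$ to the numerator of the usual quotient. The penalized quotient has a minimizer in $H^1$, and the same two steps bound it uniformly as $\ep\to0$.

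The existence proof therefore uses only the $L^2$-theory of the one operator $D_{g_0}$. No spinor is localized or transplanted, and no regularity theory is needed for the approximate solutions. The limit is integrable to a power above the critical one, so the ordinary bootstrap applies to it. The only sharp inequality we quote is the Sobolev inequality for functions on Euclidean space. From \eqref{eq.strict} we use only that $\lammin<\frac n2\omega_n^{1/n}$.

The separate ingredients are known. The variational characterization of $\lammin$ is due to Lott and Ammann \cite{Lo,Am03,Am09}, and we absorb a harmonic spinor into the minimizer as in \cite{Am09}. Perturbing a conformally invariant functional to gain coercivity is familiar from Sacks and Uhlenbeck \cite{SU}. The refined Kato inequality underlies Hijazi's estimate; see Calderbank, Gauduchon and Herzlich \cite{CGH}. Related arguments give sharp lower bounds for Dirac equations on $\R^n$ in \cite{BMW,FL}. The Gagliardo--Nirenberg inequality is a Riemannian form of one of the sharp inequalities of Del Pino and Dolbeault \cite{DD}; compare \cite{CM}. We derive it by Bakry's device of adding variables \cite[Section~6.10]{BGL}, which was also used in \cite{CF}. A spherical form of the Del Pino--Dolbeault inequality appears in Wang and Zhang's work on the sharp curl--Sobolev inequality \cite{WZ1}. What is new here, as far as we know, is the use of \eqref{eq.idea} as a compactness estimate, together with an approximation that preserves it.

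The article is organized as follows. Section~\ref{sec.var} sets up the variational problem, and Section~\ref{sec.ineq} proves the two inequalities in \eqref{eq.idea}. Section~\ref{sec.reg} contains the bootstrap. The central estimate is in Section~\ref{sec.sol}, and Theorem~\ref{theo.main} is deduced in Section~\ref{sec.proof}, using a count of zeros given in Section~\ref{sec.nodal}. Appendix~\ref{sec.tools} states the textbook facts used without proof. No result of \cite{Am09} is assumed.

\section{The variational principle and generalized metrics}\label{sec.var}

Norms, integrals and $D:=D_{g_0}$ refer to $g_0$. We write $\ip{\cdot}{\cdot}$ for the real part of the hermitian product, $\|\cdot\|_s$ for the $L^s$-norm, and $H^1=W^{1,2}$. Three exponents are fixed once and for all:
$$q:=\frac{2n}{n+1},\qquad p:=\frac{2n}{n-1},\qquad r:=2(p-1)=\frac{2(n+1)}{n-1}.$$
They satisfy $q<2<p<r$ and $(p-1)(q-1)=1$. Since $\frac1r>\frac12-\frac1n$, the embedding $H^1\hookrightarrow L^r$ is compact. The nonlinearity in \eqref{eq.main} is
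$$N(z):=|z|^{p-2}z,\qquad\text{with inverse}\qquad N^{-1}(z)=|z|^{q-2}z,$$
where $N^{-1}(0)=0$. For a spinor $\phi\in H^1$ let
$$B(\phi):=\int\ip{D\phi}{\phi},\qquad \mathcal P:=\{\phi\in H^1\mid B(\phi)>0\}.$$
Adding an element of $\ker D$ to $\phi$ changes neither $D\phi$ nor $B(\phi)$.

Let $g=f^2g_0$ with $f$ smooth and positive. By conformal covariance, $D_g$ is unitarily equivalent to $f^{-1}D$ on $L^2(f\dvol)$. If $\phi$ has coefficients $a_i$ in an orthonormal eigenbasis of this operator, with eigenvalues $\nu_i$, then $B(\phi)=\sum\nu_i|a_i|^2$ and $\int f^{-1}|D\phi|^2=\sum\nu_i^2|a_i|^2$. As $\nu_i^2\geq\la_1^+(g)\nu_i$ for all $i$, we obtain
\begin{equation}\label{eq.rayleigh}
\la_1^+(g)=\inf_{\phi\in\mathcal P}\frac{\int f^{-1}|D\phi|^2}{B(\phi)}.
\end{equation}
Following \cite[Section~3]{Am09}, we use this formula to extend $\la_1^+$.

\begin{definition}
A \emph{generalized metric} $g=f^2g_0\in\overline{[g_0]}$ is given by a non-zero $f\in L^\infty(M)$ with $f\geq0$. Its volume is $\int f^n$, and $\la_1^+(g)$ is defined by \eqref{eq.rayleigh}, where $0/0=0$ and $a/0=\infty$ for $a>0$.
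\end{definition}

For $\ep\geq0$ we introduce the penalized quotient and its infimum,
$$J_\ep(\phi):=\frac{\|D\phi\|_q^2+\ep\|D\phi\|_2^2}{B(\phi)},\qquad \la_\ep:=\inf_{\mathcal P}J_\ep .$$

\begin{proposition}\label{prop.var}
We have $\lim_{\ep\to0}\la_\ep=\la_0=\lammin$. Moreover, $\la_1^+(g)\vol(M,g)^{1/n}\geq\lammin$ for every $g\in\overline{[g_0]}$.
\end{proposition}

\begin{proof}
H\"older's inequality gives $\|D\phi\|_q^2\leq\|f\|_n\int f^{-1}|D\phi|^2$. Hence $\la_1^+(g)\vol(M,g)^{1/n}\geq\la_0$ for all $g\in\overline{[g_0]}$, and in particular $\lammin\geq\la_0$.

Conversely, let $\phi\in\mathcal P$ be smooth and put $f:=(|D\phi|^2+\delta)^{1/(n+1)}$ with $\delta>0$. Then $f^{-1}|D\phi|^2\leq f^n$, so \eqref{eq.rayleigh} yields
$$\lammin\,B(\phi)\leq\Bigl(\int f^n\Bigr)^{1+\frac1n}\longrightarrow\|D\phi\|_q^2\qquad(\delta\to0).$$
Smooth spinors are dense in $H^1$, so $\lammin\leq\la_0$.

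Finally, $\la_0\leq\la_\ep\leq J_\ep(\phi)\to J_0(\phi)$ for each $\phi\in\mathcal P$, which shows $\la_\ep\to\la_0$.
\end{proof}

\section{Two inequalities}\label{sec.ineq}

\subsection{The refined Kato inequality}

\begin{lemma}\label{lem.kato}
Let $\phi\in H^1$, and suppose that at almost every point $D\phi$ is a real multiple of $\phi$. Then, almost everywhere,
\begin{equation}\label{eq.kato}
\frac n{n-1}\bigl|d|\phi|\bigr|^2\leq|\nabla\phi|^2-\frac1n|D\phi|^2 .
\end{equation}
Consequently, with $C=C(M,g_0)$,
\begin{equation}\label{eq.kato.int}
\frac{n^2}{(n-1)^2}\bigl\|d|\phi|\bigr\|_2^2\leq\|D\phi\|_2^2+C\|\phi\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $|\phi|$ lies in $H^1$, satisfies $|\phi|\,d|\phi|=\ip{\nabla\phi}{\phi}$, and has $d|\phi|=0$ almost everywhere on $\phi^{-1}(0)$. At a given point, take an orthonormal basis $(e_i)$ with $d|\phi|(e_1)=\bigl|d|\phi|\bigr|$, and put $P_i:=\nabla_{e_i}\phi+\frac1n e_i\cdot D\phi$. The Clifford relations give
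$$\sum_i e_i\cdot P_i=0,\qquad \sum_i|P_i|^2=|\nabla\phi|^2-\frac1n|D\phi|^2 .$$
By the first identity and Cauchy--Schwarz, $|P_1|^2\leq(n-1)\sum_{i\geq2}|P_i|^2$, that is,
$$\frac n{n-1}|P_1|^2\leq\sum_i|P_i|^2 .$$
Since $\ip{e_1\cdot\phi}{\phi}=0$, the hypothesis gives $\ip{P_1}{\phi}=\ip{\nabla_{e_1}\phi}{\phi}=|\phi|\,\bigl|d|\phi|\bigr|$. Thus $\bigl|d|\phi|\bigr|\leq|P_1|$, and \eqref{eq.kato} follows.

For \eqref{eq.kato.int}, integrate \eqref{eq.kato}, insert the Schr\"odinger--Lichnerowicz identity $\|\nabla\phi\|_2^2=\|D\phi\|_2^2-\frac14\int\scal|\phi|^2$, and multiply by $n/(n-1)$.
\end{proof}

\subsection{A Gagliardo--Nirenberg inequality}

\begin{lemma}\label{lem.gn}
Let $0<\kappa<\frac n2\omega_n^{1/n}$. There is a constant $C=C(M,g_0,\kappa)$ such that every non-negative function $w\in H^1(M)$ with $\|w\|_p=1$ satisfies
\begin{equation}\label{eq.gn}
\kappa^2\int w^r\leq\frac{n^2}{(n-1)^2}\|dw\|_2^2+C.
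\end{equation}
\end{lemma}

\begin{proof}
We apply the Sobolev inequality in dimension $m:=n+2$. Its sharp Euclidean constant is $S_m=\frac{mn}4\omega_m^{2/m}$. For each $\theta\in(0,1)$ there is a constant $C_\theta>0$ such that
\begin{equation}\label{eq.sob}
\theta S_m\|F\|_{2m/n}^2\leq\|dF\|_2^2+C_\theta\|F\|_2^2\qquad\text{for all }F\in H^1(M\times\R^2).
\end{equation}
We recall Aubin's argument \cite{Au76}. Cover $M$ by finitely many charts $U_j$ in which $g_0$ is so close to the Euclidean metric that \eqref{eq.sob} holds without its last term for $F$ supported in $U_j\times\R^2$. Choose $\eta_j\in C_c^\infty(U_j)$ with $\sum\eta_j^2=1$. Then \eqref{eq.sob} follows from
$$\|F\|_{2m/n}^2=\Bigl\|\sum\eta_j^2F^2\Bigr\|_{m/n}\leq\sum\|\eta_jF\|_{2m/n}^2,\qquad
\sum|d(\eta_jF)|^2=|dF|^2+F^2\sum|d\eta_j|^2 .$$

By density we may assume that $w$ is smooth and positive. For $t>0$ put
$$h:=w^{-2/(n-1)},\qquad F(x,y):=\bigl(h(x)+t|y|^2\bigr)^{-n/2},\qquad c:=\frac{\pi}{(n+1)t}.$$
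We integrate over $y\in\R^2$ by substituting $s=t|y|^2$. Using $|dw|^2=\frac{(n-1)^2}4h^{-n-1}|dh|^2$, we find
\begin{align*}
\int F^{2m/n}\,dy&=\frac\pi t\int_0^\infty\frac{ds}{(h+s)^{n+2}}=c\,w^r,\\
\int|d_xF|^2\,dy&=\frac\pi t\int_0^\infty\frac{n^2|dh|^2\,ds}{4(h+s)^{n+2}}=c\,\frac{n^2}{(n-1)^2}|dw|^2,\\
\int|d_yF|^2\,dy&=\frac\pi t\int_0^\infty\frac{n^2ts\,ds}{(h+s)^{n+2}}=c\,nt\,w^p,\\
\int F^2\,dy&=\frac\pi t\int_0^\infty\frac{ds}{(h+s)^{n}}=c\,\frac{n+1}{n-1}\,w^2 .
\end{align*}
In particular $F\in H^1(M\times\R^2)$. Since $\int w^p=1$, we have $\int w^2\leq\vol(M,g_0)^{1/n}$. Let $E$ denote the right-hand side of \eqref{eq.gn} with $C:=\frac{n+1}{n-1}C_\theta\vol(M,g_0)^{1/n}$. Then \eqref{eq.sob} implies
$$\theta S_m\Bigl(c\int w^r\Bigr)^{n/m}\leq c\,(E+nt).$$
Now choose $t=2E/n^2$. Because $\omega_m=\frac{2\pi}{n+1}\omega_n$, this gives
$$c=\frac{n^2\omega_m}{4\omega_nE},\qquad c\,(E+nt)=\frac{mn\,\omega_m}{4\omega_n}=\frac{S_m\,\omega_m^{n/m}}{\omega_n}.$$
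Cancelling $S_m$ and raising to the power $m/n$, we arrive at
$$\theta^{m/n}\,\frac{n^2}4\,\omega_n^{2/n}\int w^r\leq E .$$
For $\theta$ close to $1$ this proves \eqref{eq.gn}.
\end{proof}

\begin{remark}[The case of the sphere]
The following observation is not needed for the proof, but it explains why the two lemmas reach exactly the threshold \eqref{eq.strict}. Under stereographic projection, a Killing spinor on $\Sn$ becomes a spinor on $\R^n$ whose length is a multiple of $(1+|x|^2)^{-(n-1)/2}$. This spinor gives equality in \eqref{eq.kato}. Its length is also the Del Pino--Dolbeault extremal for the Euclidean form of \eqref{eq.gn}.
\end{remark}

\section{Regularity for the Euler--Lagrange equation}\label{sec.reg}

Our solution will lie in $H^1$, so the usual bootstrap is enough; compare \cite[Section~5]{Am09}.

\begin{proposition}\label{prop.reg}
Let $\phi\in H^1$ solve $D\phi=\la N(\phi)$ with $\la\in\R$, and let $\alpha$ be as in Theorem~\ref{theo.main}. Then $\phi$ is $C^{2,\alpha}$ on $M$ and smooth outside $\phi^{-1}(0)$. If $n=2$, it is smooth on $M$.
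\end{proposition}

\begin{proof}
We know that $\phi\in L^r$. If $\phi\in L^s$ for some $s\geq r$, then $D\phi\in L^{s/(p-1)}$, and hence $\phi\in W^{1,s/(p-1)}$. By the Sobolev embedding, $\phi\in L^{s'}$ for every finite $s'\geq1$ with $\frac1{s'}\geq\frac{p-1}s-\frac1n$. Since
$$\frac{p-1}s-\frac1n\leq\frac1s+\frac{p-2}r-\frac1n=\frac1s-\frac1{n(n+1)},$$
finitely many steps show that $\phi\in L^s$ for all $s<\infty$. Thus $\phi\in W^{1,s}$ for all $s<\infty$, and $\phi\in C^{0,\alpha}$.

The map $N$ is $C^1$. Its derivative is smooth away from $0$ and homogeneous of degree $p-2\geq\alpha$. For $|z'|\leq|z|$ it follows that
$$|dN(z)-dN(z')|\leq C|z|^{p-2-\alpha}|z-z'|^\alpha ;$$
use the mean value theorem if $|z-z'|\leq|z|/2$, and the triangle inequality otherwise. So $N$ is locally $C^{1,\alpha}$. Working in local unitary frames and applying Schauder regularity twice, we obtain in turn $N(\phi)\in C^{0,\alpha}$, $\phi\in C^{1,\alpha}$, $N(\phi)\in C^{1,\alpha}$ and $\phi\in C^{2,\alpha}$.

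Outside $\phi^{-1}(0)$ this iteration continues indefinitely. For $n=2$ it does so on all of $M$, because $N(z)=|z|^2z$ is then smooth.
\end{proof}

\section{Solution of the penalized variational principle}\label{sec.sol}

\begin{proposition}\label{prop.pen}
For each $\ep>0$ we have $\la_\ep>0$, and there are spinors $\phi_\ep\in H^1$ and $\psi_\ep\in L^2$ with
\begin{equation}\label{eq.pen}
D\phi_\ep=\la_\ep\psi_\ep,\qquad \phi_\ep=|\psi_\ep|^{q-2}\psi_\ep+\ep\psi_\ep,\qquad\|\psi_\ep\|_q=1 .
\end{equation}
\end{proposition}

\begin{proof}
Take a minimizing sequence for $J_\ep$ which is orthogonal to $\ker D$ and normalized by $B=1$. Because $\ep>0$, it is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a spinor $\phi$. Then $B(\phi)=1$, and $\phi$ is a minimizer by the weak lower semicontinuity of norms. As $D\phi\neq0$, we have $\la_\ep>0$.

Rescale $\phi$ so that $\psi:=\la_\ep^{-1}D\phi$ has $\|\psi\|_q=1$. The functional $\|D\,\cdot\,\|_q^2+\ep\|D\,\cdot\,\|_2^2-\la_\ep B$ is non-negative on $H^1$ and vanishes at $\phi$. Differentiating at $\phi$ in the direction of a smooth spinor $\xi$ gives
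$$2\la_\ep\int\ip{\tau}{D\xi}=0,\qquad\text{where}\quad\tau:=|\psi|^{q-2}\psi+\ep\psi-\phi\in L^2 .$$
Hence $\tau\in\ker D$, and $\phi_\ep:=\phi+\tau$, $\psi_\ep:=\psi$ solve \eqref{eq.pen}.
\end{proof}

\begin{theorem}[Uniform $H^1$-estimate]\label{theo.bound}
If \eqref{eq.strict} holds, then $\phi_\ep$ stays bounded in $H^1$ as $\ep\to0$.
\end{theorem}

\begin{proof}
Fix $\kappa$ with $\lammin<\kappa<\frac n2\omega_n^{1/n}$. The letter $C$ denotes constants independent of $\ep$. By \eqref{eq.pen}, the function $w:=|\psi_\ep|^{q-1}$ satisfies
$$\|w\|_p=1,\qquad w^r=|\psi_\ep|^2,\qquad|\phi_\ep|=w+\ep w^{p-1}.$$
The map $s\mapsto s+\ep s^{p-1}$ is a $C^1$-bijection of $[0,\infty)$ with derivative at least $1$. The chain rule for its inverse shows that $w\in H^1$ and $|dw|\leq\bigl|d|\phi_\ep|\bigr|$. We also have
\begin{equation}\label{eq.l2}
\|\phi_\ep\|_2\leq\|w\|_2+\ep\|\psi_\ep\|_2\leq C+\ep\|\psi_\ep\|_2 .
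\end{equation}
Again by \eqref{eq.pen}, $D\phi_\ep$ is pointwise a real multiple of $\phi_\ep$. So we may apply \eqref{eq.gn} to $w$, then \eqref{eq.kato.int} to $\phi_\ep$, and then \eqref{eq.l2}:
\begin{align*}
\kappa^2\|\psi_\ep\|_2^2&\leq\frac{n^2}{(n-1)^2}\bigl\|d|\phi_\ep|\bigr\|_2^2+C\\
&\leq\|D\phi_\ep\|_2^2+C\|\phi_\ep\|_2^2+C\;\leq\;(\la_\ep^2+C\ep^2)\|\psi_\ep\|_2^2+C .
\end{align*}
By Proposition~\ref{prop.var}, $\la_\ep^2+C\ep^2\to(\lammin)^2<\kappa^2$. Therefore $\|\psi_\ep\|_2$ is bounded for small $\ep$. This bounds $\|D\phi_\ep\|_2$ and $\|\phi_\ep\|_2$, and hence the $H^1$-norm of $\phi_\ep$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{theo.main}]
(A) By Theorem~\ref{theo.bound}, along a sequence $\ep\to0$ the spinors $\phi_\ep$ converge to some $\phi$, weakly in $H^1$ and strongly in $L^r$. Passing to a subsequence, we may assume that they converge almost everywhere and that $|\phi_\ep|\leq u$ for a fixed $u\in L^r$. From \eqref{eq.pen} we get
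$$|\psi_\ep|\leq|\phi_\ep|^{p-1}\leq u^{p-1}\in L^2,\qquad\psi_\ep=N(\phi_\ep-\ep\psi_\ep).$$
Thus $\psi_\ep\to N(\phi)$ almost everywhere, and in $L^2$ by dominated convergence. Since $\la_\ep\to\lammin$, the limit of \eqref{eq.pen} is
$$D\phi=\lammin N(\phi),\qquad\int|\phi|^p=\|N(\phi)\|_q^q=1 .$$
This is \eqref{eq.main}, and Proposition~\ref{prop.reg} gives the stated regularity.

(B) Each $\psi_\ep=\la_\ep^{-1}D\phi_\ep$ is orthogonal to $\ker D$, and so is the limit $N(\phi)$. As $\int\ip{N(\phi)}{\phi}=1$, the spinor $\phi$ is not harmonic. Hence $\lammin>0$.

Let $f:=|\phi|^{2/(n-1)}$ and $g:=f^2g_0$. The function $f$ is continuous, and $D\phi=\lammin f\phi$. Therefore
$$\vol(M,g)=1,\qquad B(\phi)=\lammin,\qquad\int f^{-1}|D\phi|^2=(\lammin)^2 .$$
Testing \eqref{eq.rayleigh} with $\phi$ gives $\la_1^+(g)\leq\lammin$. The reverse inequality is part of Proposition~\ref{prop.var}.

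(C) For $n=2$, the spinor $\phi$ and the tensor $g=|\phi|^4g_0$ are smooth by Proposition~\ref{prop.reg}. Assumption \eqref{eq.strict} says that $(\lammin)^2<4\pi$. So Proposition~\ref{prop.zeros} below gives $\#\mathcal S_g<\genus(M)$.
\end{proof}

\section{The nodal set on surfaces}\label{sec.nodal}

The following bound is from \cite[Section~8]{Am09}, where it is derived from B\"ar's theorem on nodal sets \cite{Ba97} and the Taylor expansion of $\phi$ at its zeros. We use instead the classical method of comparison with a function having logarithmic poles. It does not require knowing beforehand that the zeros are isolated or of finite order.

\begin{proposition}\label{prop.zeros}
Let $M$ be a surface of genus $\gamma$, and let $\phi$ be a smooth spinor with $D\phi=\la|\phi|^2\phi$ and $\|\phi\|_4=1$, where $\la\in\R$. Then
$$\#\phi^{-1}(0)\leq\gamma-1+\frac{\la^2}{4\pi}.$$
\end{proposition}

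\begin{proof}
Let $\rho:=|\phi|^2$ and $\Delta:=d^*d$, and let $K$ be the Gauss curvature of $g_0$. We have $D^2\phi=\la^2\rho^2\phi+\la\grad\rho\cdot\phi$, and the last term is orthogonal to $\phi$. Where $\rho>0$, the Schr\"odinger--Lichnerowicz formula and \eqref{eq.kato} give
$$\Delta\rho=2\la^2\rho^3-K\rho-2|\nabla\phi|^2\leq\la^2\rho^3-K\rho-\frac{|d\rho|^2}\rho .$$
Equivalently,
\begin{equation}\label{eq.log}
\Delta\log\rho\leq\la^2\rho^2-K .
\end{equation}

Let $x_1,\dots,x_k$ be distinct zeros of $\phi$, with $k\geq0$, and let $0<a<1$. Define $b\in\R$ by
$$b\,\vol(M,g_0)=\la^2+4\pi(\gamma-1)-4\pi ak .$$
By the Gauss--Bonnet theorem, the right-hand side of
$$\Delta v=\la^2\rho^2-K-b-4\pi a\sum_j\delta_{x_j}$$
has total integral zero. So there is a solution $v$, smooth away from the $x_j$, with $v=2a\log\dist(\cdot,x_j)+O(1)$ near $x_j$.

Since $\rho\leq C\dist(\cdot,x_j)^2$ and $a<1$, the function $\rho e^{-v}$ extends continuously by $0$ to each $x_j$. It is not identically zero, so it attains its maximum at a point where $\rho>0$. At this point \eqref{eq.log} yields
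$$0\leq\Delta(\log\rho-v)\leq b .$$
Letting $a\to1$, we obtain $k\leq\gamma-1+\la^2/4\pi$. This holds for every finite set of zeros, which proves the proposition.
\end{proof}

\appendix
\section{Standard tools}\label{sec.tools}

Besides elementary functional analysis and the Gauss--Bonnet theorem, we have used the following facts.

\begin{enumerate}[(1)]
\item \emph{The Dirac operator} \cite{LM,Hit,Hij}. Clifford multiplication by a vector $X$ is skew-symmetric with square $-|X|^2$. The operator $D=\sum e_i\cdot\nabla_{e_i}$ is self-adjoint with domain $H^1$, and its spectrum is discrete and unbounded in both directions. The Schr\"odinger--Lichnerowicz formula is $D^2=\nabla^*\nabla+\frac14\scal$. Hence $\|\phi\|_{H^1}\leq C(\|D\phi\|_2+\|\phi\|_2)$, and the last term can be dropped if $\phi\perp\ker D$. For $g=f^2g_0$ with $f$ smooth and positive, the spinor bundles can be identified so that $D_g=f^{-1}D$ and $|\phi|_g=f^{-(n-1)/2}|\phi|$.

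\item \emph{Linear elliptic regularity} \cite{Tay}. Let $\phi\in H^1$. If $D\phi\in L^s$ with $2\leq s<\infty$, then $\phi\in W^{1,s}$. If $D\phi$ is locally $C^{k,\beta}$ on an open set, with $k\geq0$ and $0<\beta<1$, then $\phi$ is locally $C^{k+1,\beta}$ there.

\item \emph{Embeddings} \cite{Au98}. For $s,s'\in[1,\infty)$ with $\frac1{s'}\geq\frac1s-\frac1n$, the space $W^{1,s}$ on $M$ embeds into $L^{s'}$. The embedding is compact if the inequality is strict. If $0<\beta<1-\frac ns$, then $W^{1,s}$ embeds into $C^{0,\beta}$.

\item \emph{The sharp Sobolev inequality} \cite{Au76,Tal}. For $m\geq3$ and $F\in H^1(\R^m)$,
$$\frac{m(m-2)}4\,\omega_m^{2/m}\,\|F\|_{2m/(m-2)}^2\leq\|dF\|_2^2 .$$

\item \emph{The Green function of a surface} \cite{Au98}. On a closed connected surface, let $u$ be a smooth function, $x_1,\dots,x_k$ distinct points, and $a_j$ real numbers with $\int u=2\pi\sum a_j$. Then $\Delta v=u-2\pi\sum a_j\delta_{x_j}$ has a solution which is smooth away from the $x_j$ and satisfies $v=a_j\log\dist(\cdot,x_j)+O(1)$ near $x_j$.
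\end{enumerate}

\end{document}
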